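\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Paramodular groups and cusp forms of arbitrary level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
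We show that in degree $n\ge5$ every Siegel cusp form for $\Gamma_0^{(n)}(N)$ is a linear combination of rational translates of paramodular cusp forms whose level is bounded by a power of $N$. The same holds for all congruence subgroups under a necessary condition on the centre, and it fails in degree $4$. For every $n\ge3$ we determine all irreducible representations of the $p$-adic symplectic group of degree $n$ that have a paramodular vector. For generic representations the polarization types $(1,\dots,1,N)$ suffice. This extends the existence theorems of Roberts and Schmidt from degree $2$ to all higher degrees.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The paramodular group $\Gamma^{(n)}(T)$ of matrix level $T=\diag(t_1,\dots,t_n)$ is the stabilizer in $Sp_n(\Q)\subseteq GL_{2n}(\Q)$ of a lattice on which the alternating form has type $T$. Its modular forms live on the moduli space of abelian varieties with a polarization of type $T$ and no level structure. A first question about these groups is which automorphic representations they detect.

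In degree $1$ they detect only the representations of level one. In degree $2$ the answer is due to Roberts and Schmidt \cite{RS}, who listed the local representations with a paramodular vector. Among the tempered representations with trivial central character these are exactly the generic ones. This is why the conjecture of Brumer and Kramer \cite{BrK} on abelian surfaces can be stated in terms of paramodular forms. The generalization of \cite{RS} proposed by Gross \cite{Gr} and studied by Tsai \cite{Ts} and Cheng \cite{Ch1,Ch2} concerns the split groups $SO(2n+1)$, and so does not apply to Siegel modular forms of degree $n>2$. For the symplectic groups of higher degree, B\"ocherer and Schulze-Pillot \cite{BSP} have treated Hecke operators, boundary components and theta series when $T$ is square free. Forms of square free level have Iwahori fixed vectors at all primes, hence account for a small part of the spectrum. For general $T$ and $n>2$ the question seems not to have been answered.

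We answer it here. Since $-1$ stabilizes every $p$-adic lattice, it has to act trivially at each prime. For cusp forms of degree $n\ge5$ there is no other obstruction. In particular (Theorem \ref{global}), every cusp form for $\Gamma_0^{(n)}(N)$ is a linear combination of rational translates of paramodular cusp forms of level
\[
T=\diag(1,M,M^2,\dots,M^{n-1}),\qquad M=N^{c},
\]
where $c$ depends only on $n$. Every system of Hecke eigenvalues of $Sp_n$ away from $N$ on these cusp forms therefore occurs on paramodular forms, whatever the weight, and whether or not it belongs to a lift. Locally we obtain a complete list for all $n\ge3$ and all residue characteristics (Theorem \ref{classification}): an irreducible representation with trivial central character has a paramodular vector unless it is one of certain explicit constituents of the Weil representation of a binary or an anisotropic quaternary quadratic space.

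In Section \ref{sec2} we reduce the problem to finding vectors fixed by $SL_2(\Z_p)^n$. This reduction is known in degree $2$ \cite[Section 4]{We}, and its analogue for odd orthogonal groups is used in \cite{Ts}. Section \ref{sec3} collects what we need about the Fourier coefficients of a local representation.

Section \ref{sec4} contains the main construction. An isotropic quadratic space of dimension at least $3$ has a Gram matrix with zero diagonal whose stabilizer in the diagonal torus is $\{\pm1\}$. A Fourier coefficient at this matrix gives a vector on which the $U_p$-operators of the $n$ copies of $SL_2$ satisfy no polynomial relation. The absence of a paramodular vector would force such a relation. The bound $n\ge5$ appears because $p$-adic quadratic forms in five variables are isotropic.

In Section \ref{sec5} we identify the representations that have no Fourier coefficient of this kind. We adapt to smooth representations an argument from Howe's theory of low rank \cite{Ho,Li1}, and use the conservation relations of the theta correspondence for the remaining cases. Section \ref{sec6} shows that for generic representations two distinct elementary divisors are enough.

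Section \ref{sec7} gives the global results and a counterexample in degree $4$. It also attaches holomorphic paramodular forms of type $(1,\dots,1,N)$ to suitable cusp forms on $GL_{2n+1}$, for example to the even symmetric powers of elliptic curves. Only this last application depends on Arthur's classification.

Our results concern existence. We do not determine the smallest level at which a representation occurs, and we make no claim of uniqueness at that level.

\section{Paramodular groups and their fixed vectors}\label{sec2}

Until Section \ref{sec7}, $F$ is a finite extension of $\Q_p$ with ring of integers $\oo$, prime element $\varpi$, residue field of order $q$ and absolute value $\nu$. We put $e=\ord(2)$ and fix an additive character $\psi$ of conductor $\oo$. The group $G=Sp_n(F)$ acts on $W=F^{2n}$ with symplectic basis $e_1,\dots,e_n,f_1,\dots,f_n$. Representations are complex and smooth. We write $\ind$ for unnormalized compact induction and $\cS$ for spaces of locally constant functions of compact support.

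\begin{definition}
For $T=\diag(t_1,\dots,t_n)\in GL_n(F)$ let $K_T\subseteq G$ be the stabilizer of the lattice $\bigoplus_i(\oo e_i+\oo t_if_i)$. A representation of $G$ is \emph{paramodular} if it has a nonzero vector fixed by some $K_T$.
\end{definition}

Every lattice in $W$ is an orthogonal sum of planes, so its stabilizer is conjugate to some $K_T$. An irreducible paramodular $\pi$ satisfies $\pi(-1)=1$.

Let $K(\ell)$ be the kernel of $Sp_n(\oo)\to Sp_n(\oo/\varpi^\ell)$. A vector has \emph{depth} $\le\ell$ if $K(\ell)$ fixes it. Applying an element of $G$ with entries in $\varpi^{-b}\oo$, $b\ge0$, raises the depth by at most $2b$.

\begin{lemma}\label{blocks}
Let $n=n_1+\dots+n_s$ and $\ell\ge1$. A vector of depth $\le\ell$ that is fixed by $\prod_iSp_{n_i}(\oo)$ is fixed by a conjugate of $K_T$, where
\[
T=\diag(1_{n_1},\varpi^{2\ell}1_{n_2},\dots,\varpi^{2(s-1)\ell}1_{n_s}).
\]
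\end{lemma}

\begin{proof}
Write $\oo^{2n}=\Lambda_1\perp\dots\perp\Lambda_s$ according to the partition. The lattice $\Lambda=\bigoplus\varpi^{(i-1)\ell}\Lambda_i$ has type $T$. If $g\in G$ stabilizes $\Lambda$, it also stabilizes the dual lattice $\bigoplus\varpi^{-(i-1)\ell}\Lambda_i$, so its $(i,j)$-block is divisible by $\varpi^{|i-j|\ell}$. Thus $g$ is integral and block diagonal modulo $\varpi^\ell$. As $Sp_{n_i}(\oo)\to Sp_{n_i}(\oo/\varpi^\ell)$ is onto, $g\in K(\ell)\prod_iSp_{n_i}(\oo)$.
\end{proof}

The next two lemmas are standard. We need them for representations that are not admissible.

\begin{lemma}\label{spherical}
Let $\rho$ be a representation of $H=\prod_iSp_{n_i}(F)$. Assume that its normalized Jacquet module for the Borel subgroup has as a subquotient an unramified character $\chi$ whose principal series $\Ind\chi$ is irreducible. Then $\rho$ has a nonzero vector fixed by $H_0=\prod_iSp_{n_i}(\oo)$.
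\end{lemma}

\begin{proof}
Let $A$ be the diagonal torus and $I\subseteq H_0$ an Iwahori subgroup with Hecke algebra $\mathcal H$. The algebra $\mathcal H$ contains $\mathcal R=\C[A/A(\oo)]$ and is finite over its centre $\mathcal Z$, which consists of the Weyl group invariants in $\mathcal R$. As an $\mathcal R$-module, $\rho^I$ is the space of $A(\oo)$-invariants in the Jacquet module \cite{Bo,BuK,HKP}.

So some $u\in\rho^I$ has its annihilator in $\mathcal R$ contained in the maximal ideal of $\chi$. Let $\mathfrak m$ be the intersection of that ideal with $\mathcal Z$. By Nakayama's lemma $\mathcal Hu/\mathfrak m\mathcal Hu\ne0$. The simple subquotients of this module have the central character of $(\Ind\chi)^I$, hence are isomorphic to it. The idempotent of $H_0$ is therefore nonzero on $\rho^I$.
\end{proof}

\begin{lemma}\label{mackey}
Let $U$ be a unipotent normal subgroup of the group $R$ of $F$-points of a linear algebraic group, and let $\theta$ be a character of $U$ with stabilizer $R_\theta$. Every representation $\rho$ of $R$ has $\ind_{R_\theta}^R\rho_{U,\theta}$ as a subquotient, where $\rho_{U,\theta}$ denotes the twisted coinvariants.
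\end{lemma}

\begin{proof}
The coinvariants of $\rho$ under $[U,U]$ are the sections of compact support of an $R$-equivariant $\ell$-sheaf on the character group of $U$, with stalks $\rho_{U,\theta}$ \cite{BZ}. The orbit of $\theta$ is locally closed, and restriction to it gives the subquotient.
\end{proof}

\section{Fourier coefficients of local representations}\label{sec3}

The Siegel parabolic subgroup $P$ is generated by the matrices
\[
m(a)=\begin{pmatrix}a&0\\0&{}^ta^{-1}\end{pmatrix},\qquad
n(B)=\begin{pmatrix}1&B\\0&1\end{pmatrix}\qquad(a\in GL_n(F),\ B\in\Sym_n(F)).
\]
Let $X_i$ be the group of the $n(B)$ with $B$ zero outside position $(i,i)$. Let $P_j$ be the stabilizer of $Fe_1+\dots+Fe_j$, with unipotent radical $U_j$ and Levi factor $GL_j\times Sp_{n-j}$.

For a representation $\pi$ and $S\in\Sym_n(F)$, let $\pi_S$ be the largest quotient on which every $n(B)$ acts by $\psi(\tr SB)$, and let $v(S)$ be the image of $v\in\pi$. With $S[a]={}^taSa$, the operator $m(a)$ induces an isomorphism $\pi_{S[a]}\to\pi_S$, and
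\begin{equation}\label{equiv}
(m(a)v)(S)=m(a)\cdot v(S[a]).
\end{equation}
Put $\supp v=\{S\mid v(S)\ne0\}$ and $\supp\pi=\{S\mid\pi_S\neq0\}$. Let $V_S$ be the quotient of the quadratic space $(F^n,{}^txSx)$ by its radical. Its isometry class determines the $GL_n(F)$-orbit of $S$.

\begin{definition}
A representation $\pi$ is \emph{nonsingular} if $\supp\pi$ contains an invertible matrix. It is \emph{anisotropic} if $V_S$ is anisotropic (or zero) for all $S\in\supp\pi$.
\end{definition}

We recall some facts from the theory of $\ell$-sheaves \cite{BZ}. The functors $\pi\mapsto\pi_S$ are exact, and $v=0$ if $\supp v$ is empty. If $v$ has depth $\le\ell$, then $\supp v$ is a closed subset of $\varpi^{-\ell-e}\Sym_n(\oo)$. By \eqref{equiv} the invertible matrices in $\supp v$ form an open set.

For $k\ge0$, the average of $\psi(-\tr SB)n(B)v$ over the lattice dual to $\varpi^k\Sym_n(\oo)$ has the same coefficients as $v$ on $S+\varpi^k\Sym_n(\oo)$ and has coefficient zero elsewhere. We call it the \emph{truncation} of $v$ to this set. Its depth is at most $\ell+2k+2e$.

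For a nondegenerate quadratic space $(V,Q)$, let $\omega_V$ be the Weil representation on $\cS(V^n)$. It is a representation of the metaplectic cover if $\dim V$ is odd. For $x\in V^n$, let $Q(x)$ be the Gram matrix with diagonal entries $Q(x_i)$. Then $n(B)$ acts by multiplication with $\psi(\tr Q(x)B)$. For even $\dim V$ we have $m(a)\varphi(x)=\chi_V(\det a)\nu(\det a)^{\dim V/2}\varphi(xa)$, with a quadratic character $\chi_V$.

The theta decomposition of Jacobi forms has the following local version \cite[Ch.~2]{MVW}. Let $R\in\Sym_j(F)$ be invertible, $0\le j<n$. Take the coinvariants of $\pi$ under the $n\bigl(\begin{smallmatrix}B&0\\0&0\end{smallmatrix}\bigr)$, $B\in\Sym_j(F)$, with respect to $\psi(\tr RB)$. By the Stone--von Neumann theorem they have the form
\[
\cS(V_R^{\,n-j})\otimes\sigma_R .
\]
Here $\sigma_R$ is a representation of $Sp_{n-j}(F)$, or of its cover if $j$ is odd, and this group acts on the first factor by the Weil representation. For $y\in V_R^{\,n-j}=M_{j,n-j}(F)$, the element $m\bigl(\begin{smallmatrix}1&y\\0&1\end{smallmatrix}\bigr)$ acts by translation. We view the image of $v$ as a $\sigma_R$-valued function $v_R$. Then $\pi_S\cong(\sigma_R)_{S'}$ and
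\begin{equation}\label{FJ}
v(S)=v_R(y)(S')\qquad\text{for}\quad S=\begin{pmatrix}R&Ry\\{}^tyR&R[y]+S'\end{pmatrix}.
\end{equation}

Finally, a proper open subgroup of $SL_2(F)$ is compact \cite{Pr}, and the metaplectic cover does not split. So in a representation of either group, \emph{a vector with unbounded stabilizer is fixed by the whole group}.

\begin{lemma}\label{pure}
If $\pi$ is irreducible and nonsingular, the support of every nonzero $v\in\pi$ contains a nonempty open set.
\end{lemma}

\begin{proof}
The vectors whose support contains no invertible matrix form a proper $P$-stable subspace $\pi'$. It suffices to show that $\pi'=0$. Let $v\in\pi'$, and let $g$ lie in the group $SL_2(F)$ of the last plane. For invertible $R\in\Sym_{n-1}(F)$, the values of $v_R$ are supported at $0$ by \eqref{FJ}. They are thus fixed by $X_n$, hence by the whole group acting on $\sigma_R$. The same is then true for the values of $(gv)_R$.

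Consequently $(gv)(S)=0$ whenever $S$ and its leading block of size $n-1$ are invertible. Such $S$ are dense, and the invertible points of $\supp gv$ form an open set, so $gv\in\pi'$. Since $P$ and these $g$ generate $G$, we get $\pi'=0$.
\end{proof}

\section{Construction of paramodular vectors}\label{sec4}

In this section $H=SL_2(F)^n\subseteq G$ and $H_0=SL_2(\oo)^n$. We write $\HH=Fu+Fu'$ for the hyperbolic plane, with $Q(\alpha u+\beta u')=\alpha\beta$.

Let $V$ be isotropic of dimension $d$ with $3\le d\le n$. Write $V=\HH\perp Fy_3\perp\dots\perp Fy_d$, where $a_i=Q(y_i)$ has order $0$ or $1$, and put
\[
x_1=u,\qquad x_2=u',\qquad x_i=y_i+u-a_iu'\quad(3\le i\le d),\qquad x_i=x_3\quad(i>d).
\]
We call $S=Q(x_1,\dots,x_n)$ a \emph{standard matrix}. It has $V_S\cong V$ and zero diagonal. Moreover $2S_{12}=2S_{2i}=1$ and $\ord(2S_{1i})\le1$ for $i\ge3$. For a diagonal matrix $t\in GL_n(F)$ and $\ell\ge1$ this gives
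\begin{equation}\label{rigid}
S[t]\equiv S\bmod\varpi^{\ell+1}\quad\Longrightarrow\quad t\equiv\pm1_n\bmod\varpi^{\ell}.
\end{equation}
Indeed, $t_1t_2$, $t_1t_i$ and $t_2t_i$ are congruent to $1$ modulo $\varpi^{\ell+e}$ for $i\ge3$, and hence so is $t_1^2$. One of $t_1\pm1$ has order at most $e$, so the other has order at least $\ell$.

\begin{proposition}\label{construction}
Let $\pi$ be any representation of $G$ with $\pi(-1)=1$, and let $\ell\ge\max(1,e)$. Assume $v(S)\ne0$ for a standard matrix $S$ and a vector $v$ of depth $\le\ell$. Then $\pi$ has a nonzero $H_0$-fixed vector of depth $\le23\ell$.

In particular, $\pi$ is paramodular if $V_S$ is isotropic of dimension $\ge3$ for some $S\in\supp\pi$.
\end{proposition}

\begin{proof}
Let $v'$ be the truncation of $v$ to $S+\varpi^{\ell+1}\Sym_n(\oo)$. It has depth $\le7\ell$. Let $t$ be diagonal. If $S[t]$ lies outside this set, then $(m(t)v')(S)=0$ by \eqref{equiv}. If it lies inside, then $m(t)v=v$ by \eqref{rigid}, and $(m(t)v')(S)=v(S)$. The average $v''$ of the $m(t)v'$ over $t\in(\oo^\times)^n$ therefore satisfies
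\[
(m(t)v'')(S)=\begin{cases}\kappa\,v(S)&t\in(\oo^\times)^n,\\0&\text{otherwise,}\end{cases}
\]
with $\kappa>0$.

Let $I\subseteq SL_2(\oo)$ consist of the matrices that are upper triangular modulo $\varpi$. The vector $m(\varpi^{7\ell}1_n)v''$ is fixed by the lower triangular subgroup of $H_0$. Let $w$ be its average over the upper unipotent subgroup of $H_0$. By the Iwahori factorization $w$ is fixed by $I^n$, and it has depth $\le21\ell$.

For $z\in\pi^{I^n}$ define
\[
\Phi_z:\Z^n\to\pi_S,\qquad\Phi_z(j)=\bigl(m(\diag(\varpi^{j_1},\dots,\varpi^{j_n}))z\bigr)(S).
\]
Since $S$ has zero diagonal, $X_1\cdots X_n$ acts trivially on $\pi_S$. Hence $\Phi_w$ is nonzero at exactly one point.

Let $\mathsf T_1,\mathsf T_0$ be the operators of the $I$-double cosets of $\bigl(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\bigr)$ and $\bigl(\begin{smallmatrix}0&-\varpi^{-1}\\\varpi&0\end{smallmatrix}\bigr)$ in $SL_2(F)$. Then $\mathsf E=1+\mathsf T_1$ maps $I$-fixed vectors to $SL_2(\oo)$-fixed vectors, and
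\[
\mathsf U=\mathsf T_1\mathsf T_0=\sum_{b\in\oo/\varpi^2}\begin{pmatrix}1&b\\0&1\end{pmatrix}\begin{pmatrix}\varpi&0\\0&\varpi^{-1}\end{pmatrix}.
\]
The relation $\mathsf T_0^2=(q-1)\mathsf T_0+q$ gives
\begin{equation}\label{hecke}
(\mathsf U-1)(\mathsf U+q)=\mathsf U\mathsf E\mathsf T_0-q\mathsf E .
\end{equation}
We mark the operators of the $i$-th factor of $H$ with a superscript $(i)$. Operators of different factors commute.

On the functions $\Phi_z$, the operator $\mathsf U^{(i)}$ acts as $q^2$ times the shift in the $i$-th variable. So no nonzero polynomial in the $\mathsf U^{(i)}$ annihilates $w$. By \eqref{hecke},
\[
\prod_{i=1}^n\bigl(\mathsf U^{(i)}\mathsf E^{(i)}\mathsf T_0^{(i)}-q\mathsf E^{(i)}\bigr)w\ne0 .
\]
Expanding the product, we find $J\subseteq\{1,\dots,n\}$ with $\mathsf E^{(1)}\cdots\mathsf E^{(n)}\prod_{i\in J}\mathsf T_0^{(i)}w\ne0$. This vector is fixed by $H_0$ and has depth $\le21\ell+2$. The last assertion follows from \eqref{equiv} and Lemma \ref{blocks}.
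\end{proof}

To bound the level we need a Fourier coefficient that is not too close to a singular one. Below, $O(r)$ denotes an integer bounded by $r$ times a constant depending only on $n$. A matrix is called \emph{bounded} if its entries lie in $\varpi^{-O(r)}\oo$.

\begin{lemma}\label{bounded}
Let $\pi$ be irreducible and nonsingular, with a nonzero vector of depth $\le r$, where $r\ge\max(1,e)$. Then $v(S)\ne0$ for some $v$ of depth $O(r)$ and some invertible $S$ with $S$ and $S^{-1}$ bounded.
\end{lemma}

\begin{proof}
Let $S_j$ be the leading block of size $j$ of $S$. We show by induction on $j$ that there is $v\ne0$ of depth $O(r)$ with $\ord(\det S_j)\le O(r)$ for all $S\in\supp v$. Since $\supp v$ is bounded, the $S_j^{-1}$ are then bounded as well. There is nothing to prove for $j=0$. Let $v$ have this property for some $j<n$.

Let $R=S_j$ with $S\in\supp v$. The function $v_R$ is invariant under translation by $\varpi^{O(r)}M_{j,n-j}(\oo)$, and its support is bounded by \eqref{FJ}. Write $v_R=\sum_\alpha\varphi_\alpha\otimes z_\alpha$, where the $\varphi_\alpha$ are characteristic functions of distinct cosets of this lattice. Their Fourier transforms have bounded support.

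Let $n^\pm(x)$ denote the upper and lower unipotent elements of the group $SL_2$ of the $(j+1)$-st plane, lifted canonically to the cover if $j$ is odd. After Fourier transformation, $n^-(x)$ acts in the Weil representation as multiplication by $\psi(-xR[y_1])$, where $y_1$ is the first column of $y$. There is thus $b=O(r)$, independent of $R$, such that $n^-(\varpi^b\oo)$ fixes $v$ and all $\varphi_\alpha$. It then fixes all $z_\alpha$.

Suppose that $\det S_{j+1}/\det S_j\in\varpi^{b+1}\oo$ for all $S\in\supp v$. This quotient is the entry $S'_{11}$ in \eqref{FJ}, so $n^+(\varpi^{-b-1})$ also fixes the $z_\alpha$. The product $n^+(\varpi^{-b-1})n^-(\varpi^b)$ has trace $2+\varpi^{-1}$ and generates an unbounded group. Hence all $n^+(x)$ fix the $z_\alpha$, and $S'_{11}=0$ on their supports. As $R$ was arbitrary, $\det S_{j+1}$ vanishes on $\supp v$, contrary to Lemma \ref{pure}.

So some $S\in\supp v$ has $\ord(\det S_{j+1})\le O(r)$. For a suitable $k=O(r)$ this order is constant on $S+\varpi^k\Sym_n(\oo)$. The truncation of $v$ to that set has the required property for $j+1$.
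\end{proof}

\begin{theorem}\label{effective}
For $n\ge5$ there is a positive integer $c=c(n)$, independent of $F$, with the following property. Let $\pi$ be irreducible and nonsingular with $\pi(-1)=1$, and assume $\pi^{K(r)}\ne0$ with $r\ge\max(1,e)$. Then $\pi^{K_T}\ne0$ for
\[
T=\diag(1,\varpi^{cr},\varpi^{2cr},\dots,\varpi^{(n-1)cr}).
\]
\end{theorem}

\begin{proof}
Take $v$ and $S$ from Lemma \ref{bounded}. Since $n\ge5$, the space $V_S$ is isotropic. Let $S^0$ be a standard matrix for it. For a suitable $b=O(r)$, both quadratic forms take integral values on $\varpi^b\oo^n$, with discriminants of order $O(r)$. For each form, this lattice is therefore contained in a maximal integral lattice with quotient of length $O(r)$.

Maximal lattices on isometric spaces are isometric \cite[91:2]{OM}. So $S[a]=S^0$ for some $a$ with $a$ and $a^{-1}$ bounded. The vector $m(a^{-1})v$ has depth $O(r)$ and a nonzero coefficient at $S^0$. Now apply Proposition \ref{construction}, and then Lemma \ref{blocks} with $\ell$ a fixed large multiple of $r$.
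\end{proof}

\section{Representations with few Fourier coefficients}\label{sec5}

It remains to study the representations for which every $V_S$ with $S\in\supp\pi$ is anisotropic or a hyperbolic plane.

\subsection{The hyperbolic plane}

\begin{proposition}\label{hyperbolic}
Let $n\ge3$ and let $\pi$ be irreducible. Assume that $\HH$ occurs among the $V_S$ with $S\in\supp\pi$, but no isotropic space of larger dimension does. Then $\pi$ is a subquotient of $\omega_\HH$.
\end{proposition}

\begin{proof}
Put $x_0=(u,u',0,\dots,0)\in\HH^n$ and $S_0=Q(x_0)$, and let $R=Q(u,u')$. By \eqref{FJ} and the hypothesis, $\supp\sigma_R=\{0\}$. So $G'=Sp_{n-2}(F)$ acts trivially on $\sigma_R$, which we identify with $\tau:=\pi_{S_0}$.

The stabilizer of $x_0$ in $GL_n(F)$ consists of the matrices $a=\bigl(\begin{smallmatrix}1_2&0\\ *&a'\end{smallmatrix}\bigr)$. We claim that $m(a)$ acts on $\tau$ by the scalar $\nu(\det a)$. For block diagonal $a$ this is the formula for the Weil representation of $G'$. The unipotent radical of the stabilizer is generated by commutators with these elements, so it acts trivially.

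Let $\Omega=x_0GL_n(F)$ be the open set of tuples spanning $\HH$. By the claim,
\[
F_v(x_0a)=\nu(\det a)^{-1}(m(a)v)(S_0)
\]
is a well defined locally constant function $\Omega\to\tau$. Under $v\mapsto F_v$, the group $P$ acts by the formulas of $\omega_\HH$. We let $h\in O(\HH)$ act on $\tau$ through $m(\diag(h,1))$. Then $F_v(hx)=\tau(h)F_v(x)$.

Write $x=(x',y)\in\HH^2\times\HH^{n-2}$. If $x'$ is a basis of $\HH$, then $F_v(x',\cdot)\in\cS(\HH^{n-2})\otimes\tau$, and
\begin{equation}\label{Gprime}
F_{gv}(x',\cdot)=\omega_\HH(g)F_v(x',\cdot)\qquad(g\in G').
\end{equation}
For $x'=(u,u')$ this holds because $F_v(x',\cdot)=v_R$. The general case follows since the $m(\diag(a,1))$, $a\in GL_2(F)$, commute with $G'$.

The group $O(\HH)$ acts freely and properly on $\Omega$. For $\varphi\in\cS(\HH^n)\otimes\tau$ we may thus define a locally constant function on $\Omega$ by
\[
\varphi^\natural(x)=\int_{O(\HH)}\tau(h)^{-1}\varphi(hx)\,dh .
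\]
With $G$ acting on the first factor of $\cS(\HH^n)\otimes\tau$, the map $\varphi\mapsto\varphi^\natural$ has the same behaviour under $P$ as $v\mapsto F_v$, and it also satisfies \eqref{Gprime}. The $x$ with $x'$ a basis are dense in $\Omega$. Hence
\[
\mathcal G=\{(\varphi,v)\mid\varphi^\natural=F_v\}
\]
is stable under $P$ and $G'$, and therefore under $G$.

The $v$ with $(0,v)\in\mathcal G$ form a proper subrepresentation of $\pi$, which must be zero. So $\mathcal G$ embeds into a direct sum of copies of $\omega_\HH$.

By Witt's theorem $O(\HH)\backslash\Omega$ is the orbit of $S_0$, which is locally closed in $\Sym_n(F)$. Truncation gives a vector $v$ with $F_v\ne0$ of compact support modulo $O(\HH)$. Choose $\alpha\in\cS(\Omega)$ with $\int\alpha(hx)\,dh=1$ on this support. Then $(\alpha F_v,v)\in\mathcal G$, so $\mathcal G$ maps onto $\pi$.
\end{proof}

\subsection{Anisotropic representations}

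Quadratic spaces $V$ in this subsection have even dimension, and $D$ is the anisotropic space of dimension $4$. We say that $\pi$ \emph{occurs with} $V$ if it is a quotient of $\omega_V$. We write $\chi_1\times\dots\times\chi_j\rtimes\pi_0$ for normalized parabolic induction from $GL_1^j\times Sp_{n-j}$.

We use the following known results. In (a)--(c), $\pi_0$ is an irreducible cuspidal representation of $Sp_{n_0}(F)$ with $n_0\ge1$. Throughout, $\chi^2=1$.

\begin{enumerate}
\item[(a)] \cite{Ku}, \cite[Ch.~3, IV]{MVW}. If $V$ is the first space in its Witt tower with which $\pi_0$ occurs, then $\pi_0$ is the theta lift $\Theta_{n_0}(\tau)$ of an irreducible cuspidal representation $\tau$ of $O(V)$. For $n>n_0$, the lift $\Theta_n(\tau)$ is irreducible, with normalized Jacquet module $\chi_V\nu^{\dim V/2-n}\otimes\Theta_{n-1}(\tau)$ along $P_1$. If $V$ is anisotropic, $\omega_V$ is the direct sum of the $\Theta_n(\tau)\otimes\tau$ over all irreducible $\tau$, and each $\Theta_n(\tau)$ is irreducible or zero.
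\item[(b)] \cite{SZ}. The dimensions of the first occurrences of $\pi_0$ in the two Witt towers with character $\chi$ add up to $4n_0+4$.
\item[(c)] \cite{Si}. The real $s$ for which $\chi\nu^s\rtimes\pi_0$ is reducible are unique up to sign.
\item[(d)] \cite{KR}. Let $m$ be even with $0\le m\le n+1$, and let $\chi=1$ if $m=0$. Consider the representation induced without normalization from the character $\chi\nu^{m/2}\circ\det$ of $P$. Each of its irreducible subrepresentations is the space $R_n(V)$ of $O(V)$-coinvariants of $\omega_V$, for some $V$ with $\dim V=m$ and $\chi_V=\chi$.
\end{enumerate}

We also use that $\omega_V\cong\cS(W^k)$, with the linear action of $G$, if $V$ is the orthogonal sum of $k$ hyperbolic planes. Note that $\omega_V$ is anisotropic when $V$ is.

\begin{lemma}\label{jacquet}
\begin{enumerate}
\item If $\rho$ is anisotropic, its coinvariants under $X_1\cdots X_j$ are equal to $\rho_{U_j}$. The group $SL_j(F)$ acts trivially on this space, and $Sp_{n-j}(F)$ acts by an anisotropic representation.
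\item For $n\ge2$, no nonzero representation parabolically induced from $P_1$ is anisotropic.
\item An irreducible cuspidal anisotropic $\pi_0$ occurs with $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The space $\rho_{X_1}$ is supported on the $S\in\supp\rho$ with $S_{11}=0$. By anisotropy the first row of such an $S$ vanishes. So the $n(B)$ with $B$ supported in the first row and column act trivially on $\rho_{X_1}$. Their conjugates under $Sp_{n-1}(F)$ generate $U_1$, hence $\rho_{X_1}=\rho_{U_1}$. The same holds for $X_i$ and the corresponding conjugate of $U_1$. For $i\le j$ these conjugates generate $SL_j(F)U_j$, which gives the first two claims. The last one holds because $(\rho_{U_j})_{S'}$ is a quotient of $\rho_{\diag(0,S')}$.

(2) As a representation of $U_1$, the sections supported in the open cell form a multiple of $\cS(U_1)$. So $U_1$ acts nontrivially on the $X_1$-coinvariants, and (1) applies.

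(3) The contragredient $\pi_0^\vee\cong\overline{\pi_0}$ is cuspidal and anisotropic, so $(\pi_0^\vee)_{X_1}=0$ by (1). Any $2n_0-1$ vectors in $F^{2n_0}$ are orthogonal to a common nonzero vector, so their stabilizer contains a conjugate of $X_1$. Thus no orbit of such tuples carries a nonzero invariant functional on the $\pi_0^\vee$-valued test functions. By the localization principle \cite[\S6]{BZ}, $\pi_0$ does not occur with the split space of dimension $4n_0-2$. By (b) it occurs with $D$.
\end{proof}

\begin{proposition}\label{anisotropic}
For $n\ge3$, every irreducible anisotropic representation $\pi$ occurs with an anisotropic space of dimension $0$, $2$ or $4$.
\end{proposition}

\begin{proof}
By Lemma \ref{jacquet}(3) we may assume that $\pi$ is not cuspidal. Let $j\ge1$ be maximal with $\pi_{U_j}\ne0$, and put $n_0=n-j$. By Lemma \ref{jacquet}(1), $\pi_{U_j}$ has a quotient $(\mu\nu\circ\det)\otimes\pi_0$, where $\mu$ is a character and $\pi_0$ is irreducible and anisotropic. The maximality of $j$ makes $\pi_0$ cuspidal. Frobenius reciprocity gives
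\begin{equation}\label{embed}
\pi\subseteq\mu\nu^{1-n}\times\mu\nu^{2-n}\times\dots\times\mu\nu^{-n_0}\rtimes\pi_0 .
\end{equation}

We first restrict the possibilities for $\mu$. Frobenius reciprocity for the subgroup $SL_2^j\times Sp_{n_0}$ gives a nonzero map $\pi\to(\Ind\mu)^{\otimes j}\otimes\pi_0$, where $\Ind\mu$ is the principal series of $SL_2(F)$. Suppose $\mu^2\ne1$ and $\mu\ne\nu^{\pm1}$. Then $\Ind\mu\cong\Ind\mu^{-1}$. So $\pi_{U_j}$ also has the $GL_1^j\times Sp_{n_0}$-quotient $\mu^{-1}\nu\otimes\mu\nu\otimes\dots\otimes\mu\nu\otimes\pi_0$. For $j\ge2$ this is impossible, as $SL_j(F)$ acts trivially. For $j=1$ it contradicts \eqref{embed}, since $\mu^{-1}\nu^{1-n}\ne(\mu\nu^{1-n})^{\pm1}$. Therefore
\[
\mu=\chi\nu^{m/2-1},\qquad m\in\{0,2,4\},\qquad\chi^2=1,\qquad\chi=1\ \text{ if }m\ne2 .
\]

If $n_0=0$, then $\pi=R_n(V)$ with $\dim V=m$, by (d). Suppose that $V$ contains $\HH$. The $O(V)$-orbit of $x_0=(u,u',0,\dots,0)$ is then closed with unimodular stabilizer. Integration over it shows $R_n(V)_{Q(x_0)}\ne0$, a contradiction. So $V$ is anisotropic.

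Let now $n_0\ge1$, and put $s=m/2-1-n_0\le0$. The embedding \eqref{embed} corresponds to a map from a Jacquet module of $\pi$ to $\chi\nu^s\rtimes\pi_0$. Its image $\pi_1$ is nonzero and anisotropic by Lemma \ref{jacquet}(1), and
\begin{equation}\label{embed2}
\pi\subseteq\chi\nu^{m/2-n}\times\dots\times\chi\nu^{s-1}\rtimes\pi_1 ,
\end{equation}
where there are $j-1$ characters. The representation $\chi\nu^s\rtimes\pi_0$ has length at most $2$, and it is not anisotropic by Lemma \ref{jacquet}(2). Hence it is reducible, $\pi_1$ is irreducible, and $\pi_1$ is its only nonzero anisotropic subrepresentation.

Let $m'$ be the smaller of the two dimensions in (b). Then $s'=m'/2-1-n_0\le0$. By (a), $\chi\nu^{s'}\rtimes\pi_0$ has a subrepresentation with irreducible Jacquet module, so it is reducible. By (c), $m'=m$. Thus $\pi_0$ first occurs with a space $V$ of dimension $m$ and character $\chi$. We can take $V$ anisotropic. For $m=4$ this is Lemma \ref{jacquet}(3). For $m\le2$ it holds because neither the trivial representation nor $\cS(F^{2n_0})$ has a cuspidal quotient.

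Write $\pi_0=\Theta_{n_0}(\tau)$. By (a), $\Theta_{n_0+1}(\tau)$ is an anisotropic subrepresentation of $\chi\nu^s\rtimes\pi_0$, so it equals $\pi_1$. By (a) again, $\Theta_n(\tau)$ embeds into the right hand sides of \eqref{embed2} and \eqref{embed}. The Langlands classification shows that one of these has a unique irreducible subrepresentation: \eqref{embed} if $s<0$, and \eqref{embed2} if $s=0$, in which case $\pi_1$ is tempered. Hence $\pi\cong\Theta_n(\tau)$.
\end{proof}

\subsection{The classification}

We call an anisotropic binary space \emph{unramified} if its form is a scalar multiple of the norm form of the unramified quadratic extension. For a character $\eta$ of $\oo^\times$, let $\cS(W)_\eta$ consist of the $\varphi\in\cS(W)$ with $\varphi(tw)=\eta(t)\varphi(w)$ for $t\in\oo^\times$. These spaces are the eigenspaces of the maximal compact subgroup of $SO(\HH)\cong F^\times$ in $\omega_\HH$.

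\begin{theorem}[Paramodular representations]\label{classification}
Let $n\ge3$, and let $\pi$ be an irreducible representation of $Sp_n(F)$ with $\pi(-1)=1$. Then $\pi$ fails to be paramodular if and only if it is one of the following.
\begin{enumerate}
\item A theta lift $\Theta_n(\tau)$ from the compact group $O(V)$ of an anisotropic space of dimension $2$ or $4$, where $\tau$ is nontrivial if $V$ is unramified binary.
\item A subquotient of $\cS(W)_\eta$ with $\eta\ne1$.
\end{enumerate}
\end{theorem}

\begin{proof}
The group $K_T$ contains $K_1\times\dots\times K_n$, where $K_i=SL(\oo e_i+\oo t_if_i)$. The orbits of this product on $W$ are stable under $\oo^\times$. So $\cS(W)_\eta$ has no $K_T$-fixed vector for $\eta\ne1$, and neither has any subquotient.

Let $V\ne0$ be anisotropic, so that $L_i=\{x\mid Q(x)\in t_i\oo\}$ is a lattice. Suppose $0\ne\varphi\in\cS(V)$ is fixed by $K_i$. Then $\varphi$ and its Fourier transform with respect to $t_i^{-1}Q$ are both supported in $L_i$. Hence $\varphi$ is invariant under the dual lattice $L_i^\#\supseteq L_i$. This forces $L_i^\#=L_i$, and $\varphi$ is a multiple of the characteristic function of $L_i$. An anisotropic space with an even unimodular lattice is unramified binary. So $\omega_V$ has paramodular vectors only for such $V$, and they are $O(V)$-invariant. Thus the representations in (1) are not paramodular.

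If $V$ is unramified binary and $T$ is a suitable scalar matrix, the characteristic function of $L_1^n$ is fixed by $K_T$. So $\Theta_n(1)$ is paramodular in this case.

Assume now that $\pi$ is not in the list. If $\pi$ is anisotropic, Proposition \ref{anisotropic} shows that it is trivial or one of the $\Theta_n(1)$ just considered. If some $V_S$ with $S\in\supp\pi$ is isotropic of dimension $\ge3$, Proposition \ref{construction} applies. In the remaining case, Proposition \ref{hyperbolic} shows that $\pi$ is a subquotient of $\cS(W)_1$.

In this last case $S=Q(u,u',\dots,u')$ lies in $\supp\pi$ and has zero diagonal. Its stabilizer in the diagonal torus $A$ is $A_S=\{m(\diag(t,t^{-1},\dots,t^{-1}))\}$. On each tuple $x\in\HH^n$ with $Q(x)=S$, such an element acts like $t^{\pm1}\in SO(\HH)$. Hence $A_S(\oo)$ acts trivially on $\pi_S$, and $\pi_S$ has an unramified character $\lambda$ of $A_S$ as a subquotient.

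Apply Lemma \ref{mackey} to the group generated by $A$ and the $n(B)$. It shows that $\pi_{X_1\cdots X_n}$ has the subquotient $\ind_{A_S}^A\lambda$, of which every extension of $\lambda$ to $A$ is a quotient. The unramified extensions are the $(z_1,\dots,z_n)\in(\C^\times)^n$ with a prescribed value of $z_1/(z_2\cdots z_n)$. We can choose all $z_i$ outside any given finite set, and so make the principal series of $SL_2(F)^n$ irreducible. Lemmas \ref{spherical} and \ref{blocks} show that $\pi$ is paramodular.
\end{proof}

\section{Generic representations}\label{sec6}

\begin{theorem}\label{generic}
Let $n=a+b$ with $a,b\ge1$, and let $\pi$ be an irreducible generic representation of $Sp_n(F)$ with $\pi(-1)=1$. Then $\pi^{K_T}\ne0$ for $T=\diag(1_a,\varpi^{2\ell}1_b)$ and all large $\ell$.
\end{theorem}

\begin{proof}
Let $U$ be the unipotent radical of the Borel subgroup $P_1\cap\dots\cap P_n$, and let $\theta$ be a generic character with $\pi_{U,\theta}\ne0$. For an interval $J=[i,j]\subseteq[1,n]$ containing $a$, put $P_J=P_i\cap\dots\cap P_j$. Let $U_J$ be its unipotent radical and $R_J\subseteq P_J$ the stabilizer of $\theta|_{U_J}$.

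The Levi factor of $P_J$ is $GL_i\times GL_1^{j-i}\times Sp_{n-j}$. An element $(g,t_{i+1},\dots,t_j,h)$ of it lies in $R_J$ exactly when, for some $t\in F^\times$, the following hold: the last row of $g$ is $(0,\dots,0,t)$, all $t_k$ equal $t$, and $he_{j+1}=te_{j+1}$. If $j=n$, the last condition is to be replaced by $t^2=1$.

It follows that $R_J\subseteq P_{J'}$ for $J'=[i-1,j+1]\cap[1,n]$. So $U_{J'}$ is normal in $R_J$, and the stabilizer of $\theta|_{U_{J'}}$ in $R_J$ is $R_{J'}$. We apply Lemma \ref{mackey} first to $U_a\subseteq P_a$, and then successively to $U_{J'}\subseteq R_J$. The process ends with $R_{[1,n]}=\{\pm1\}U$. Since compact induction is exact and transitive, $\ind_{\{\pm1\}U}^{P_a}\theta$ is a subquotient of $\pi|_{P_a}$, where $\theta(-1)=1$.

Let $M=GL_a\times Sp_b$, and let $Z$ be the centre of $U_a$. Then $MZ$ is a parabolic subgroup of $H=Sp_a(F)\times Sp_b(F)$ with unipotent radical $Z$. Because $b\ge1$, the character $\theta$ is trivial on $Z$. As $Z$ is normal in $P_a$, it acts trivially on our subquotient. So the $M$-module $\pi_Z$ has the subquotient $\ind_{\{\pm1\}(U\cap M)}^M\theta$.

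Every irreducible unramified principal series of $M$ is a quotient of this module, since its contragredient is trivial on $-1$ and has a Whittaker model for every generic character. The hypothesis of Lemma \ref{spherical} therefore holds for $\pi|_H$, and Lemma \ref{blocks} finishes the proof.
\end{proof}

\section{Cusp forms of arbitrary level}\label{sec7}

The group $\Gamma^{(n)}(T)$ is the intersection of $Sp_n(\Q)$ with the product of the local groups $K_T$. Fix any weight, scalar or vector valued. Write $S(\Gamma)$ for the holomorphic cusp forms of that weight for $\Gamma$, and $\mathfrak S$ for their union over all congruence subgroups. By strong approximation, the action of $Sp_n(\Q)$ on $\mathfrak S$ by translation extends to $Sp_n(\A_f)$, with the same orbits. This representation is admissible and unitary, hence a direct sum of irreducible representations $\bigotimes_p\pi_p$.

Let $\Gamma^\pm(N)$ be the group of $\gamma\in Sp_n(\Z)$ that are congruent to $\pm1$ modulo each prime power dividing $N$, where the sign may depend on the prime. It is contained in $\Gamma_0^{(n)}(N)$. A form in $\mathfrak S$ belongs to some $S(\Gamma^\pm(N))$ if and only if it is fixed by $-1\in Sp_n(\Q_p)$ for every $p$. In particular, all translates of paramodular cusp forms do.

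\begin{theorem}[Cusp forms of degree at least five]\label{global}
Let $n\ge5$ and $N\ge1$. Put $M=N^{c(n)}$ and $T=\diag(1,M,\dots,M^{n-1})$.
\begin{enumerate}
\item Every $f\in S(\Gamma^\pm(N))$ is a finite sum $f=\sum_if_i|g_i$ with $f_i\in S(\Gamma^{(n)}(T))$ and $g_i\in Sp_n(\Q)$.
\item If $f\ne0$ is an eigenform of the spherical Hecke algebras of $Sp_n(\Q_p)$ for $p\nmid N$, then $S(\Gamma^{(n)}(T))$ contains an eigenform with the same eigenvalues, and hence with the same standard $L$-function away from $N$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\bigotimes\pi_p$ be an irreducible summand of $\mathfrak S$ in which $f$ has a nonzero component. For $p\nmid N$, $\pi_p$ is spherical. If $p^r$ is the exact power of $p$ in $N$, with $r\ge1$, then $\pi_p^{K(r)}\ne0$ and $\pi_p(-1)=1$.

A nonzero cusp form has a nonzero Fourier coefficient at a positive definite matrix $S$. Taking this coefficient gives a nonzero functional on $(\pi_p)_S$ for the standard additive character, so $\pi_p$ is nonsingular. By Theorem \ref{effective} the summand contains a nonzero form for $\Gamma^{(n)}(T)$. The translates of this form span the summand, and both assertions follow.
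\end{proof}

Holomorphy is not needed for the qualitative statement.

\begin{theorem}
Let $n\ge3$, and let $\pi$ be a cuspidal automorphic representation of $Sp_n$ over a number field, with $\pi_v(-1)=1$ at all finite places. Then $\pi$ has a nonzero vector fixed by the finite adelic stabilizer of a lattice if and only if no $\pi_v$ is in the list of Theorem \ref{classification}. For $n\ge5$ this is always the case.
\end{theorem}

\begin{proof}
Almost all $\pi_v$ are spherical, and local lattices that are standard almost everywhere come from a global lattice. This gives the first assertion. A cuspidal representation has a nonzero Fourier coefficient at an invertible matrix \cite{Ho,Li2}, so every finite component is nonsingular. For $n\ge5$, Proposition \ref{construction} then applies.
\end{proof}

\begin{proposition}
In degree $4$ there is a nonzero cusp form of weight $3$ for some $\Gamma^\pm(N)$ that is orthogonal to all rational translates of all paramodular cusp forms.
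\end{proposition}

\begin{proof}
Let $V$ be a definite quaternion algebra over $\Q$ with its norm form, ramified at the prime $p$. For $\varphi\in\cS(V(\A_f)^4)$, the theta series with pluriharmonic coefficient
\[
\vartheta_\varphi(Z)=\sum_{x\in V^4}\varphi(x)\det(x)\exp(2\pi i\tr Q(x)Z)
\]
is a modular form of weight $3$, and $\varphi\mapsto\vartheta_\varphi$ is equivariant for the Weil representation of $Sp_4(\A_f)$. Only invertible $Q(x)$ contribute, so all $\vartheta_\varphi$ are cusp forms.

Let $x_0$ be a basis of a lattice $L$, and let $\varphi$ be the characteristic function of the closure of $\pm x_0+lL^4$, where $l$ is a prime. If $l$ is large, the coefficient of $\vartheta_\varphi$ at $Q(x_0)$ is $2\det(x_0)\ne0$. Each local factor of $\varphi$ is even, so $\vartheta_\varphi\in S(\Gamma^\pm(N))$ for some $N$.

By the proof of Theorem \ref{classification}, $\cS(V(\Q_p)^4)$ has no paramodular vector. The orthogonal projection onto the space of all $\vartheta_\varphi$ is equivariant, so it kills all paramodular cusp forms and their translates.
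\end{proof}

\begin{remark}
Proposition \ref{construction} also shows that the solution of the basis problem in \cite{BSP} cannot extend to all modular forms of all levels. Let $n\ge3$ and $k>n+1$ with $4\mid k$, and let $\chi$ be the quadratic character modulo $5$. Consider the representation of $Sp_n(\A_f)$ induced without normalization from the character $\chi\nu^k\circ\det$ of $P$. Its component at $5$ is trivial on $-1$ and has every $S$ in its support, as the open cell shows. So it has a paramodular vector, and the Siegel Eisenstein series of this vector is a paramodular form of weight $k$. The zeroth Fourier coefficients of its translates form a nonzero function on $Sp_n(\A_f)$ that transforms under $P$ by $\chi\nu^k$. For the theta series of \cite{BSP} the corresponding function transforms by $\nu^k$, since their quadratic spaces have square discriminant. The Eisenstein series is therefore not in their span.
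\end{remark}

We finish with an application of Theorem \ref{generic}. It uses Arthur's multiplicity formula \cite[Theorem 1.5.2]{Ar} and is subject to the same provisos as that theorem.

\begin{corollary}
Let $n\ge2$, and let $\Pi$ be a self-dual cuspidal automorphic representation of $GL_{2n+1}$ over $\Q$ with trivial central character. Assume that $\Pi_\infty$ has infinitesimal character $\{0,\pm(k_1-1),\dots,\pm(k_n-n)\}$ with integers $k_1\ge\dots\ge k_n>n$, and that $\varepsilon(\frac12,\Pi_p)=1$ for all primes $p$. Then, up to finitely many Euler factors, $L(s,\Pi)$ is the standard $L$-function of a holomorphic cusp form of weight $(k_1,\dots,k_n)$ for $\Gamma^{(n)}(\diag(1,\dots,1,N))$, for some $N$.

In particular, this holds for $L(s,\Sym^{2n}E)$, with scalar weight $n+1$, for every elliptic curve $E$ over $\Q$ without complex multiplication.
\end{corollary}

\begin{proof}
By \cite{GRS,CKPSS}, $\Pi$ is the strong lift of a globally generic cuspidal representation $\pi$ of $Sp_n(\A)$. By Lapid's theorem \cite{La}, $\pi_p(-1)=\varepsilon(\frac12,\Pi_p)=1$. Theorem \ref{generic} with $b=1$, applied at the finitely many ramified primes, gives a vector of level $\diag(1,\dots,1,N)$ in $\pi_f$.

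By Clozel's purity lemma \cite{Cl}, $\Pi_\infty$ is tempered. So its parameter is that of the discrete series packet containing the holomorphic discrete series $\pi'_\infty$ of weight $(k_1,\dots,k_n)$. As $\Pi$ is cuspidal, the global component group is trivial, and $\pi'_\infty\otimes\pi_f$ lies in the discrete spectrum. It is cuspidal because $\pi'_\infty$ is tempered \cite{Wa}.

For an elliptic curve, $\Pi$ exists by \cite{NT}. Its local parameters factor through $SL_2(\C)$, hence lift to the spin group. By Deligne's theorem on orthogonal root numbers \cite[Section 5]{GGP}, their root numbers are $1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar} J. Arthur, \emph{The endoscopic classification of representations}, AMS Colloq. Publ. 61, 2013.

\bibitem{BZ} I. N. Bernstein, A. V. Zelevinsky, Representations of the group $GL(n,F)$ where $F$ is a non-archimedean local field, Russian Math. Surveys 31:3 (1976).

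\bibitem{BSP} S. B\"ocherer, R. Schulze-Pillot, Paramodular groups and theta series, arXiv preprint, November 2020.

\bibitem{Bo} A. Borel, Admissible representations of a semi-simple group over a local field with vectors fixed under an Iwahori subgroup, Invent. Math. 35 (1976).

\bibitem{BrK} A. Brumer, K. Kramer, Paramodular abelian varieties of odd conductor, Trans. Amer. Math. Soc. 366 (2014).

\bibitem{BuK} C. Bushnell, P. Kutzko, Smooth representations of reductive $p$-adic groups: structure theory via types, Proc. London Math. Soc. 77 (1998).

\bibitem{Ch1} Y. Cheng, Local newforms for generic representations of $p$-adic $SO_{2n+1}$: Uniqueness, arXiv:2510.03068.

\bibitem{Ch2} Y. Cheng, Local newforms for generic representations of $p$-adic $SO_{2n+1}$: Reduction, arXiv:2605.15678.

\bibitem{Cl} L. Clozel, Motifs et formes automorphes: applications du principe de fonctorialit\'e, in: \emph{Automorphic forms, Shimura varieties, and $L$-functions I}, Academic Press, 1990.

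\bibitem{CKPSS} J. Cogdell, H. Kim, I. Piatetski-Shapiro, F. Shahidi, Functoriality for the classical groups, Publ. Math. IH\'ES 99 (2004).

\bibitem{GGP} W. T. Gan, B. Gross, D. Prasad, Symplectic local root numbers, central critical $L$-values, and restriction problems in the representation theory of classical groups, Ast\'erisque 346 (2012).

\bibitem{GRS} D. Ginzburg, S. Rallis, D. Soudry, \emph{The descent map from automorphic representations of $GL(n)$ to classical groups}, World Scientific, 2011.

\bibitem{Gr} B. Gross, On the Langlands correspondence for symplectic motives, Izv. Math. 80 (2016).

\bibitem{HKP} T. Haines, R. Kottwitz, A. Prasad, Iwahori--Hecke algebras, J. Ramanujan Math. Soc. 25 (2010).

\bibitem{Ho} R. Howe, Automorphic forms of low rank, in: \emph{Noncommutative harmonic analysis and Lie groups}, Lecture Notes in Math. 880, Springer, 1981.

\bibitem{Ku} S. Kudla, On the local theta-correspondence, Invent. Math. 83 (1986).

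\bibitem{KR} S. Kudla, S. Rallis, Ramified degenerate principal series representations for $Sp(n)$, Israel J. Math. 78 (1992).

\bibitem{La} E. Lapid, On the root number of representations of orthogonal type, Compositio Math. 140 (2004).

\bibitem{Li1} J.-S. Li, On the classification of irreducible low rank unitary representations of classical groups, Compositio Math. 71 (1989).

\bibitem{Li2} J.-S. Li, Nonexistence of singular cusp forms, Compositio Math. 83 (1992).

\bibitem{MVW} C. M{\oe}glin, M.-F. Vign\'eras, J.-L. Waldspurger, \emph{Correspondances de Howe sur un corps $p$-adique}, Lecture Notes in Math. 1291, Springer, 1987.

\bibitem{NT} J. Newton, J. Thorne, Symmetric power functoriality for holomorphic modular forms, II, Publ. Math. IH\'ES 134 (2021).

\bibitem{OM} O. T. O'Meara, \emph{Introduction to quadratic forms}, Springer, 1963.

\bibitem{Pr} G. Prasad, Elementary proof of a theorem of Bruhat--Tits--Rousseau and of a theorem of Tits, Bull. Soc. Math. France 110 (1982).

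\bibitem{RS} B. Roberts, R. Schmidt, \emph{Local newforms for $GSp(4)$}, Lecture Notes in Math. 1918, Springer, 2007.

\bibitem{Si} A. Silberger, Special representations of reductive $p$-adic groups are not integrable, Ann. of Math. 111 (1980).

\bibitem{SZ} B. Sun, C.-B. Zhu, Conservation relations for local theta correspondence, J. Amer. Math. Soc. 28 (2015).

\bibitem{Ts} P.-Y. Tsai, \emph{On newforms for split special odd orthogonal groups}, thesis, Harvard University, 2013.

\bibitem{Wa} N. Wallach, On the constant term of a square integrable automorphic form, in: \emph{Operator algebras and group representations II}, Pitman, 1984.

\bibitem{We} R. Weissauer, Exceptional poles of local $L$-functions for $GSp(4)$ with respect to split Bessel models, arXiv:1712.06370.

\end{thebibliography}

\end{document}
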